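\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}

\begin{document}

\title{Elliptic Support of Relative Characters\\ on $p$-adic Symmetric Spaces}
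\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a $p$-adic symmetric space without spherical roots of type $N$, the relative character of a distinguished discrete series representation is shown to be nonzero near the identity on every class of Cartan subsets, and in particular on the elliptic ones. The proof expresses a coefficient of its germ in terms of the formal degree, using the fixed points of the involution in the building.
\end{abstract}

\tableofcontents
\parskip=.1in

\section{Introduction}

This paper proves that relative characters of discrete series representations are elliptic, for all $p$-adic symmetric spaces that have elliptic elements and have no spherical roots of type $N$ (Corollary \ref{maincor}). The second restriction is the one under which the conjectures of Sakellaridis and Venkatesh \cite{SV} are formulated. The residual characteristic is arbitrary.

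By Harish-Chandra's orthogonality relations, the character of a discrete series representation cannot vanish on the elliptic set. The corresponding question for relative (or spherical) characters arises whenever one uses a simple relative trace formula, since a test function with elliptic support must not kill the representation being studied. The classical argument does not carry over. Indeed, a relative character need not be locally integrable \cite{RR}.

Ichino and W.~Zhang \cite{IZ} studied the question for the Gan--Gross--Prasad pairs and answered it for supercuspidal representations. Among symmetric pairs, ellipticity occurs as a hypothesis in the work of Feigon, Martin and Whitehouse \cite{FMW} on the Guo--Jacquet conjecture, and it is one of the ingredients in Xue's work on linear models \cite{Xue}. C.~Zhang \cite{Zh} obtained an integral formula for relative characters of discrete series on certain symmetric spaces, with the study of their supports in view. The results on ellipticity that we know of all concern particular families of pairs.

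In \S\ref{sec:building}, we compute the $L^2$-norm of a period as a finite alternating sum of values of the relative character. This formula holds for every symmetric pair, and it does not require matrix coefficients to be integrable over the symmetric subgroup. In the group case, it is the formula for the formal degree that comes from the Euler--Poincar\'e functions of Schneider and Stuhler \cite{SS}. The projections used to prove it are relative versions of those of Meyer and Solleveld \cite{MS}. (See also \cite{BKV}.)

In \S\ref{sec:germs}, we use the formula to determine one coefficient in the germ of the relative character at the identity. Germ expansions for symmetric spaces are due to Hakim \cite{Ha} and to Rader and Rallis \cite{RR}, and we prove directly the weak form that we need. The idea of isolating the constant term by homogeneity and relating it to the formal degree goes back to Harish-Chandra \cite{HC} and Rogawski \cite{Ro}. Its application to ellipticity is taken from \cite{IZ}.

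The method requires a condition on nilpotent orbits, which we verify in \S\ref{sec:magical} using the classification of magical $\mathfrak{sl}_2$-triples in \cite{BCGGO}. The condition fails for certain rational forms of the pairs listed in Proposition \ref{listprop}, such as ${\rm GL}_n$ with a split orthogonal group when $n\ge 3$. For those forms, we do not decide the question.

\section{Statement of the main theorem}\label{sec:statement}

We use boldface letters for $F$-groups and ordinary letters for their groups of $F$-points. The following objects are fixed throughout:
\begin{itemize}
\item $F$: a finite extension of $\Q_p$,
\item $\bG$: a connected reductive $F$-group, whose maximal split central torus is $\mathbf{A}$,
\item $\theta$: an $F$-involution of $\bG$, with eigenspaces $\h$ and $\q$ in $\g={\rm Lie}(G)$ for the eigenvalues $1$ and $-1$,
\item $H=AH_0$, where $\mathbf{H}_0$ is an $F$-group with $(\bG^\theta)^\circ\subseteq\mathbf{H}_0\subseteq\bG^\theta$,
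\item $\chi$: a smooth unitary character of $H$,
\item Haar measures on $G/A$, $H/A$ and $\g$, and the quotient measure on $H\backslash G$,
\item $(\pi,V)$: a smooth irreducible unitary representation of $G$ that is square-integrable modulo $A$, with formal degree $d(\pi)$.
\end{itemize}

For $\ell\in\Hom_H(\pi,\chi)$ and $u\in V$, put $\varphi_{\ell,u}(g)=\ell(\pi(g)u)$. We call $\ell$ {\it square-integrable} if all of these functions lie in $L^2(H\backslash G,\chi)$. For two such forms, Schur's lemma allows us to define $(\ell,\ell')$ by
$$\int_{H\backslash G}\varphi_{\ell,u}\,\overline{\varphi_{\ell',u'}}=(\ell,\ell')\,\langle u,u'\rangle .$$
We will see that square-integrability is automatic if $\Hom_H(\pi,\chi)$ is finite-dimensional. By Delorme's finiteness theorem \cite{De}, this is so whenever $\chi|H_0=1$.

The {\it relative character} $\Phi=\Phi_{\ell,\ell'}$ is defined on locally constant, compactly supported measures $\mu$ on $G$ by
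$$\Phi(\mu)=\sum_v \ell(\pi(\mu)v)\,\overline{\ell'(v)}.$$
Here $v$ runs over an orthonormal basis of $V^K$, where $K$ is any compact open subgroup under which $\mu$ is bi-invariant. For $f\in C_c^\infty(\g)$ and large integers $n$, let $f_n$ be the image of the measure $f(X)\,dX$ under the map $X\mapsto\exp(p^nX)$.

A {\it Cartan subspace} $\fc$ of $\q$ is the Lie algebra of an $F$-torus that is maximal among the tori on which $\theta$ acts by inversion. It is {\it elliptic} if this torus is anisotropic modulo the center of $\bG$. We say that $g\in G$ is {\it regular of type $\fc$} if $g\theta(g)^{-1}$ is semisimple and its centralizer in $\q$ is $H$-conjugate to $\fc$. If $\fc$ is elliptic, such a $g$ is called {\it elliptic}. The relative character $\Phi$ is {\it elliptic} if $\Phi(\mu)\ne0$ for some $\mu$ whose support consists of elliptic elements.

A {\it normal triple} is a nonzero $\mathfrak{sl}_2$-triple $(e,h,e^-)$ in $\g$ with $h\in\h$ and $e,e^-\in\q$. Its {\it weight} is
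$$w(e)=\tr(\ad h\,|\,\h_e),$$
where $\h_e$ is the centralizer of $e$ in $\h$. The eigenvalues of $\ad h$ on $\h_e$ are nonnegative integers, so $w(e)\ge0$. We consider the following condition:
\begin{itemize}
\item[(C)] In every normal triple of weight zero, $h$ is central in $\h$.
\end{itemize}
Let $k$ be the number of minimal $\theta$-stable ideals of $[\g,\g]$ that contain a normal triple of weight zero.

\begin{theorem}\label{maintheorem}
There is an integer $m\ge1$, and if {\rm (C)} holds there is a real number $\kappa$, both independent of $\pi$ and $\chi$, with the following properties. Let $\ell,\ell'\in\Hom_H(\pi,\chi)$ be square-integrable, and let $f\in C_c^\infty(\g)$.
\begin{itemize}
\item[{\rm (1)}] For all large $n$ in a given residue class modulo $m$,
$$\Phi(f_n)=Q_f(n)+\sum_{\rho>1}Q_{f,\rho}(n)\,\rho^n,$$
where the sum is finite and $Q_f$ and the $Q_{f,\rho}$ are polynomials.
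\item[{\rm (2)}] If {\rm (C)} holds then $\deg Q_f\le k$, and the coefficient $c_f$ of $n^k$ in $Q_f$ satisfies
$$\kappa\, c_f=d(\pi)\,(\ell,\ell')\int_\g f(X)\,dX .$$
\item[{\rm (3)}] Suppose that {\rm (C)} holds and $(\ell,\ell')\ne0$. Then for every Cartan subspace $\fc$ and every neighborhood of $1$ in $G$, there is a measure $\mu$ with $\Phi(\mu)\ne0$ whose support lies in the neighborhood and consists of regular elements of type $\fc$.
\end{itemize}
\end{theorem}

Part (1) is proved in \S\ref{sec:expansion}, and parts (2) and (3) in \S\ref{sec:leading}. Together with Propositions \ref{EPprop}(1) and \ref{listprop}, the theorem gives:

\begin{corollary}\label{maincor}
Assume that $\mathbf{H}_0\backslash\bG$ has no spherical roots of type $N$ or, more generally, that {\rm (C)} holds. Assume also that $\q$ has an elliptic Cartan subspace. Then $\Phi_{\ell,\ell}$ is elliptic for every discrete series representation $\pi$ and every nonzero $\ell\in\Hom_{H_0}(\pi,1)$.
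\end{corollary}

(Here $\chi$ is trivial on $H_0$ and agrees on $A$ with the central character of $\pi$.) Condition (C) holds for all Galois pairs and for all $F$-forms of $({\rm GL}_{a+b},{\rm GL}_a\times{\rm GL}_b)$. The latter include the Guo--Jacquet pairs, the Prasad--Takloo-Bighash pairs and the unitary Friedberg--Jacquet pairs.

As an illustration, suppose that $\bG=\bG_1\times\bG_1$ is semisimple, $\theta$ exchanges the factors, $\pi=\sigma\otimes\tilde\sigma$, and $\ell=\ell'$ is the canonical pairing. Then $k=0$, $d(\pi)=d(\sigma)^2$ and $(\ell,\ell)=d(\sigma)^{-1}$. Part (2) says that the constant term in the local character expansion of $\sigma$ is $d(\sigma)/\kappa$, as in \cite{HC,Ro}.

\section{The fixed points of $\theta$ in the building}\label{sec:building}

In this section and in \S\ref{sec:expansion}, we allow $H$ to be any open subgroup of finite index in $AG^\theta$ that contains $A$.

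\subsection{Subgroups and subcomplexes}

Let $\B$ be the reduced building of $G$, with its barycentric subdivision. By a simplex we mean an open simplex. An element of $G\rtimes\langle\theta\rangle$ that stabilizes a simplex fixes it pointwise. Hence $\B^\theta$ is a convex subcomplex. It is nonempty, since it contains the midpoint of $[y,\theta y]$ for any $y$. The fixed point sets of the compact open subgroups of $G$ are finite convex subcomplexes that exhaust $\B$.

Let $L_y=\g_{y,0+}$ be the Moy--Prasad lattice at $y\in\B$ \cite{MP}. We need the following standard properties.
\begin{itemize}
\item[(L1)] $L_{gy}=\Ad(g)L_y$. The lattice $L_y$ depends only on the simplex containing $y$, and $L_z\subseteq L_y$ if $z$ is in the closure of that simplex.
\item[(L2)] Let $x,y$ lie in the apartment of a maximal split torus $\mathbf{S}$. Then $L_y$ is the sum of its intersections with the weight spaces $\g_\alpha$ of $\mathbf{S}$, including $\g_0$. If $\alpha(y-x)\ge0$ then $L_x\cap\g_\alpha\subseteq L_y\cap\g_\alpha$.
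\end{itemize}

There are finitely many $G$-orbits of simplices. So for all sufficiently large $n$, and for all $y$, the set $U_y=U_{y,n}=\exp(p^nL_y)$ is a uniform open subgroup of $G$ that fixes $y$. We only consider such $n$. The exponential map carries Haar measure on $p^nL_y$ to Haar measure on $U_y$. By the Campbell--Hausdorff formula and successive approximation, $U_y=\exp(L')\exp(L'')$ for any decomposition $p^nL_y=L'\oplus L''$ of $\Z_p$-modules. We write $e_{y,n}$ for the Haar probability measure of $U_{y,n}$, and we freely replace $y$ in our notation by the simplex containing it.

\begin{lemma}\label{factor}
If $z\in[x,y]$ then $U_z=(U_z\cap U_x)(U_z\cap U_y)$.
\end{lemma}

\begin{proof}
Choose an apartment containing $x$ and $y$. Let $L'$ be the part of $p^nL_z$ with weights $\alpha$ such that $\alpha(y-x)\le0$, and let $L''$ be the part with the remaining weights. By (L2), $L'\subseteq p^nL_x$ and $L''\subseteq p^nL_y$.
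\end{proof}

\begin{lemma}\label{cocompact}
The group $H$ has finitely many orbits on the simplices of $\B^\theta$.
\end{lemma}

\begin{proof}
Put $\overline G=G/A$. Since $H^1(\langle\theta\rangle,A)$ is finite, $H/A$ has finite index in $\overline G{}^\theta$. Fix a simplex $\sigma$ of $\B^\theta$. Its stabilizer $K$ in $\overline G$ is compact, open and $\theta$-stable. If $g\sigma\subseteq\B^\theta$ then $g^{-1}\theta(g)$ is a cocycle in $K$, and its class in $H^1(\langle\theta\rangle,K)$ determines $\overline G{}^\theta gK$. It therefore suffices to show that this cohomology set is finite.

The set of cocycles is compact. A cocycle close to a given cocycle $c$ has the form $\exp(X)c$, with $X$ small and $\Ad(c)\theta X=-X$. It equals $\exp(X/2)\,c\,\theta(\exp(X/2))^{-1}$. Thus the cohomology classes are open.
\end{proof}

Now fix a nonempty, convex, $H$-stable subcomplex $Y$ of $\B^\theta$. Writing $H_\tau$ for the stabilizer in $H$ of a simplex $\tau$, define the finite sum
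$$I_n(\ell,\ell')=\sum_{\tau\in H\backslash Y}(-1)^{\dim\tau}\,\frac{\Phi_{\ell,\ell'}(e_{\tau,n})}{\vol(H_\tau/A)} .$$
The rest of this section is devoted to the following result.

\begin{proposition}\label{EPprop}
\leavevmode
\begin{itemize}
\item[{\rm (1)}] If $\Hom_H(\pi,\chi)$ is finite-dimensional then all of its elements are square-integrable.
\item[{\rm (2)}] If $\ell$ and $\ell'$ are square-integrable then $\displaystyle\lim_{n\to\infty}I_n(\ell,\ell')=d(\pi)\,(\ell,\ell')$.
\end{itemize}
\end{proposition}

For invariant forms, part (1) recovers a theorem of Kato and Takano \cite{KT}.

\subsection{Projections attached to convex subcomplexes}

Fix $n$. For $y\in\B$ and a locally square-integrable function $\varphi$ on $G$ with $\varphi(hg)=\chi(h)\varphi(g)$, put
$$(P_y\varphi)(g)=\one_Y(gy)\int_{U_y}\varphi(gb)\,db,$$
where $db$ has total mass one. The set $\{g: gy\in Y\}$ is right invariant under $U_y$, and it is compact modulo $H$ by Lemma \ref{cocompact}. So $P_y$ is an orthogonal projection of finite rank on $L^2(H\backslash G,\chi)$. It depends only on the simplex containing $y$.

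\begin{lemma}\label{projection}
Let $\Sigma$ be a finite convex subcomplex of $\B$. Then
$$T_\Sigma=\sum_{\sigma\subseteq\Sigma}(-1)^{\dim\sigma}P_\sigma$$
is the orthogonal projection onto the sum $R_\Sigma$ of the images of the $P_\sigma$ with $\sigma\subseteq\Sigma$.
\end{lemma}

\begin{proof}
The operator $T_\Sigma$ is self-adjoint and its image lies in $R_\Sigma$. It is enough to show that $P_xT_\Sigma=P_x$ for each $x\in\Sigma$, since taking adjoints then shows that $T_\Sigma$ is the identity on $R_\Sigma$.

Call a subcomplex of $\Sigma$ {\it star-shaped} if it contains $[x,y]$ whenever it contains $y$. Intersections of star-shaped subcomplexes are star-shaped, so their characteristic functions span a unital algebra $\mathscr{A}$ of functions on the finite set of simplices of $\Sigma$. Such an algebra contains the inverse of each of its nowhere vanishing elements. A star-shaped subcomplex is either empty, or is contractible and contains $x$. Therefore
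\begin{equation}\label{star}
\sum_{\sigma\subseteq\Sigma}(-1)^{\dim\sigma}\xi(\sigma)=\xi(x),\qquad \xi\in\mathscr{A}.
\end{equation}

Let $g\in G$. If $gx\notin Y$ then $P_xT_\Sigma\varphi$ and $P_x\varphi$ both vanish at $g$. Suppose $gx\in Y$. Since $U_y$ fixes $y$, we have
$$(P_xP_y\varphi)(g)=\int_G\xi_\gamma(y)\,\varphi(g\gamma)\,d\gamma,\qquad
\xi_\gamma(y)=\frac{\one_{U_xU_y}(\gamma)\,\one_Y(g\gamma y)}{\vol(U_xU_y)},$$
for any Haar measure on $G$. In view of (\ref{star}) and $P_x^2=P_x$, it remains to prove that $\xi_\gamma\in\mathscr{A}$ for all $\gamma\in G$. Put
$$C_\gamma=\{y\in\Sigma:\gamma\notin U_xU_y\},\qquad C'_\gamma=C_\gamma\cup\{y\in\Sigma: g\gamma y\in Y\}.$$
These sets are subcomplexes, by (L1). We claim that they are star-shaped.

Let $y\in\Sigma$ and $z\in[x,y]$, and suppose that $z\notin C_\gamma$. By Lemma \ref{factor}, $\gamma=ab$ with $a\in U_x$ and $b\in U_z\cap U_y$. Hence $y\notin C_\gamma$, which proves the claim for $C_\gamma$. If in addition $y\in C'_\gamma$ then $gay=g\gamma y\in Y$. Also $gax=gx\in Y$. By the convexity of $Y$, we get $g\gamma z=gaz\in Y$, so $z\in C'_\gamma$. This proves the claim for $C'_\gamma$.

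The numerator of $\xi_\gamma$ is $\one_{C'_\gamma}-\one_{C_\gamma}$. The denominator is
$$\vol(U_x)\sum_{\delta\in U_x\backslash G}(1-\one_{C_\delta}),$$
where only finitely many terms are nonzero on $\Sigma$. Both lie in $\mathscr{A}$, and hence so does $\xi_\gamma$.
\end{proof}

\subsection{The norm of a period}

\begin{proof}[Proof of Proposition \ref{EPprop}]
Let $\ell\in\Hom_H(\pi,\chi)$ be arbitrary, let $u\in V$, and put $\varphi=\varphi_{\ell,u}$. Then
$$(P_\sigma\varphi)(g)=\one_Y(g\sigma)\,\ell(\pi(e_{g\sigma,n})\pi(g)u).$$
For each $j$, unfolding and the Schur orthogonality relations give
\begin{align*}
\sum_{\sigma\subseteq\B,\ \dim\sigma=j}\|P_\sigma\varphi\|^2
&=\int_{H\backslash G}\ \sum_{\tau\subseteq Y,\ \dim\tau=j}|\ell(\pi(e_{\tau,n})\pi(g)u)|^2\,dg\\
&=\frac{\|u\|^2}{d(\pi)}\sum_{\tau\in H\backslash Y,\ \dim\tau=j}\frac{\Phi_{\ell,\ell}(e_{\tau,n})}{\vol(H_\tau/A)} .
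\end{align*}
In particular, these sums are finite.

The function $T_\Sigma\varphi$ depends only on the restriction of $\varphi$ to a set that is compact modulo $H$. So Lemma \ref{projection} applies to $\varphi$, and it gives
$$\|T_\Sigma\varphi\|^2=\langle T_\Sigma\varphi,\varphi\rangle=\sum_{\sigma\subseteq\Sigma}(-1)^{\dim\sigma}\|P_\sigma\varphi\|^2 .$$
Let $\Sigma$ run through an increasing sequence that exhausts $\B$, and let $R_n$ be the union of the spaces $R_\Sigma$. The functions $T_\Sigma\varphi$ have orthogonal increments and bounded norms. Hence they converge in $L^2$ to a function $\varphi^{(n)}$, and
\begin{equation}\label{normformula}
d(\pi)\,\|\varphi^{(n)}\|^2=I_n(\ell,\ell)\,\|u\|^2 .
\end{equation}
The limit $\varphi^{(n)}$ is the unique element of the closure of $R_n$ that has the same inner products with $R_n$ as $\varphi$.

The space $R_n$ is $G$-stable, so the map $u\mapsto\varphi^{(n)}$ is $G$-equivariant. Thus $\varphi^{(n)}=\varphi_{\ell_n,u}$ for a square-integrable form $\ell_n\in\Hom_H(\pi,\chi)$. Fix a simplex $\tau$ of $Y$. Evaluating the identity $P_\tau\varphi^{(n)}=P_\tau\varphi$ at $1$ shows that $\ell_n$ and $\ell$ agree on the vectors fixed by $U_{\tau,n}$. If $\Hom_H(\pi,\chi)$ is finite-dimensional then finitely many vectors separate its elements, so $\ell_n=\ell$ for large $n$. This proves (1).

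Now suppose that $\ell$ is square-integrable. The spaces $R_n$ increase with $n$. The open sets $\{g:g\sigma\subseteq Y\}$ cover $G$, so the union of the $R_n$ contains every smooth element of $L^2(H\backslash G,\chi)$ with compact support modulo $H$. It follows that $\varphi^{(n)}\to\varphi$ in $L^2$. Equation (\ref{normformula}) gives (2) when $\ell'=\ell$, and the general case follows by polarization.
\end{proof}

\section{Germs of relative characters}\label{sec:germs}

\subsection{The expansion}\label{sec:expansion}

Fix a nontrivial character $\psi$ of $F$ and a nondegenerate symmetric bilinear form $\beta$ on $\g$ that is invariant under $G$ and $\theta$. Put
$$\hat f(Z)=\int_\g f(X)\,\psi(\beta(X,Z))\,dX,$$
and write $L^\perp$ for the dual of a lattice $L$ with respect to $\psi\circ\beta$. Let $\cN$ be the set of nilpotent elements of $\q$.

\begin{lemma}\label{offcone}
If $\hat f$ vanishes on $\cN$ then $\Phi(f_n)=0$ for all large $n$.
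\end{lemma}

\begin{proof}
The argument adapts that of \cite{MW}. By linearity, we may assume that $\hat f$ is the characteristic function of a coset $Z+L^\perp$ that either contains no nilpotent element of $\g$ or is disjoint from $\q$. For large $n$, the Campbell--Hausdorff formula shows that $K_n=\exp(p^nL)$ is a group and that
$$\zeta_n(\exp(p^nX))=\psi(\beta(X,Z)),\qquad X\in L,$$
defines a character of $K_n$. The operator $\pi(f_n)$ is the projection onto the $\zeta_n$-isotypic subspace of $V$.

In the first case, we use Harish-Chandra's local character expansion \cite[Theorem 16.2]{HC}. It says that, for large $n$, the trace of $\pi(f_n)$ is a linear combination of nilpotent orbital integrals of a dilate of $\hat f$. These integrals vanish. A projection of trace zero is zero, so $\pi(f_n)=0$.

In the second case, $Z$ does not lie in $L^\perp+\q$, which is the annihilator of $L\cap\h$. So $\zeta_n$ is nontrivial on $\exp(p^n(L\cap\h))$. For large $n$, the latter group lies in the kernel of $\chi$. Hence $\ell\circ\pi(f_n)=0$.
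\end{proof}

By \cite{KR} and the finiteness of Galois cohomology over $F$, the set $\cN$ is a finite union of locally closed $H$-orbits. Every nonzero $e\in\cN$ belongs to a normal triple. The triple determines an $F$-cocharacter $\lambda_e$ of $\bG^\theta$ with differential $h$, and $\Ad(\lambda_e(t))e=t^2e$. Choose an even integer $m>0$ such that $g^{m/2}\in H$ for all $g\in G^\theta$. Let
$$E=C_c^\infty(\cN)_H$$
be the space of coinvariants, and let $\Delta$ be the dilation $(\Delta\phi)(Z)=\phi(p^mZ)$. We put $w(0)=0$.

\begin{lemma}\label{eigen}
The space $E$ is finite-dimensional, and the eigenvalues of $\Delta$ on $E$ are real and at least $1$. If $D\in E^*$ is annihilated by a power of $\Delta-1$ then the support of $D$ lies in the closure of $\{e\in\cN:w(e)=0\}$.
\end{lemma}

\begin{proof}
Let $\mathscr{O}$ be the orbit of a nonzero $e\in\cN$, and let $a=\lambda_e(p^{m/2})\in H$. Since $p^me=\Ad(a)e$, the dilation preserves $\mathscr{O}$. The space of invariant distributions on $\mathscr{O}=H/H_e$ is either zero or spanned by an invariant measure. Up to a left translation, the dilation acts on $H/H_e$ as conjugation by $a^{-1}$. Since $H$ is unimodular, the Jacobian of this map at the base point is
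$$|\det(\Ad(a)^{-1}\,|\,\h/\h_e)|_F=|\det(\Ad(a)\,|\,\h_e)|_F=|p|_F^{\,mw(e)/2}.$$
So $\Delta$ multiplies the invariant measure by $|p|_F^{-mw(e)/2}$. This is also true for $e=0$.

Filtering $\cN$ by open unions of orbits gives a $\Delta$-stable filtration of $E$ whose graded pieces are quotients of the spaces $C_c^\infty(\mathscr{O})_H$. The first assertion follows. For the second, note that the support of $D$ is the closure of the union of the orbits that are open in it. The restriction of $D$ to such an orbit is a nonzero multiple of the invariant measure, so the orbit has weight zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}(1)]
The distribution $\Phi$ is invariant under conjugation by $H$. By this and Lemma \ref{offcone}, the sequence $\Phi(f_n)$ depends, up to finitely many terms, only on the class of $\hat f$ in $E$. Replacing $\hat f$ by $\Delta\hat f$ replaces $f_n$ by $f_{n+m}$. We apply these remarks to functions whose Fourier transforms represent a basis of $E$. Taking a sufficiently large $n_1$ in the given residue class, we obtain $D\in E^*$ such that, for every $f$,
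$$\Phi(f_{n_1+ms})=D(\Delta^s\hat f)$$
for all large integers $s$. Now use Lemma \ref{eigen} and the Jordan decomposition of $\Delta$.
\end{proof}

Let $D^0$ be the composite of $D$ with the projection onto the generalized $1$-eigenspace of $\Delta$. Then
\begin{equation}\label{polypart}
Q_f(n_1+ms)=D^0(\Delta^s\hat f).
\end{equation}
Put $\Lambda_y=L_y^\perp$ and
$$\eta=\sum_{\tau\in H\backslash Y}(-1)^{\dim\tau}\,\frac{\one_{\Lambda_\tau}}{\vol(H_\tau/A)} .$$
If $\hat f=\eta$ then $\Phi(f_n)=I_n(\ell,\ell')$. A sequence of the form in Theorem \ref{maintheorem}(1) can converge only if $Q_f$ is constant and all $Q_{f,\rho}$ vanish. So Proposition \ref{EPprop}(2) yields
\begin{equation}\label{keyvalue}
D^0(\eta)=d(\pi)\,(\ell,\ell').
\end{equation}

\subsection{Triples of weight zero}\label{sec:magical}

A normal triple has weight zero exactly when all highest weight vectors of positive weight, for its adjoint action on $\g$, lie in $\q$. This property passes to its nonzero components in the minimal $\theta$-stable ideals of $[\g,\g]$. Let $\g_1,\dots,\g_k$ be those ideals that contain such a triple. Choose one triple in each $\g_i$, call its semisimple element $h_i$, and let $\q_i^\pm$ be the $(\pm2)$-eigenspaces of $\ad h_i$. Put
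$$\cZ=\{Z_1+\dots+Z_k: Z_i\in\q_i^+\cup\q_i^-\}.$$

\begin{lemma}\label{axes}
Assume {\rm (C)}. Then $\q\cap\g_i=\q_i^+\oplus\q_i^-$, and $D^0$ is supported on the closed subset $\cZ$ of $\cN$.
\end{lemma}

\begin{proof}
We begin with an observation. If $\q\cap\g_i=\q'\oplus\q''$, where the summands are $\h$-stable and commute with each other, then $\q'+[\q',\q']$ is a $\theta$-stable ideal. So one of the summands is zero.

Let $(e,h,e^-)$ be a normal triple of weight zero in $\g_i$. By (C), $\ad h$ vanishes on $\h$. If $v$ is a highest weight vector of weight $j>0$ then $[e^-,v]$ is a nonzero element of $\h$ of weight $j-2$. Thus $j=2$, and the eigenvalues of $\ad h$ are $0$ and $\pm2$. Since $[\q,\q]\subseteq\h$, the $0$-eigenspace in $\q\cap\g_i$ commutes with the other two. It is therefore zero, which proves the first assertion.

The elements $h$ and $h_i$ commute. So $\q\cap\g_i$ is the direct sum of the kernels of $\ad(h-h_i)$ and $\ad(h+h_i)$ on it. These kernels commute with each other, because their bracket lies in $\h$ and has only nonzero weights for the pair $(h,h_i)$. One of them is therefore zero, and $h=\pm h_i$. Thus $e\in\q_i^+\cup\q_i^-$. It follows that every element of $\cN$ of weight zero lies in $\cZ$, and Lemma \ref{eigen} applies.
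\end{proof}

\begin{proposition}\label{listprop}
Condition {\rm (C)} holds unless $[\g,\g]\otimes_F\overline F$ has a $\theta$-stable simple factor on which $\theta$ has one of the following types:
\begin{itemize}
\item $(\mathfrak{sl}_r,\mathfrak{so}_r)$ with $r\ge3$, or $(\mathfrak{sp}_{2r},\mathfrak{gl}_r)$ with $r\ge2$,
\item $(\mathfrak{so}_{a+b},\mathfrak{so}_a\times\mathfrak{so}_b)$ with $a,b\ge3$,
\item {\rm EI, EII, EV, EVI, EVIII, EIX, FI} or {\rm G}.
\end{itemize}
In particular, it holds if $\mathbf{H}_0\backslash\bG$ has no spherical roots of type $N$.
\end{proposition}

\begin{proof}
We may extend scalars to $\C$ and assume that $\g$ is semisimple with no proper nonzero $\theta$-stable ideal. Let $(e,h,e^-)$ be a normal triple of weight zero. If $\theta$ exchanges two simple factors then $e=e'-\theta e'$, with $e'$ in the first factor. Then $e'+\theta e'$ is a nonzero element of $\h_e$ of weight $2$, which is impossible. So $\g$ is simple.

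Write $\g=\mathfrak{z}\oplus W$, where $\mathfrak{z}$ is the centralizer of the triple and $W$ is the sum of the nontrivial irreducible submodules. Let $\mathfrak{u}\subseteq\q$ be the space of highest weight vectors in $W$. Then $[\mathfrak{z}\cap\q,\mathfrak{u}]\subseteq\mathfrak{u}\cap\h=0$, so $\mathfrak{z}\cap\q$ centralizes $W$. The subalgebra generated by $W$ is an ideal, and hence equals $\g$. Therefore $\mathfrak{z}\subseteq\h$.

A triple that is normal for an involution with $\mathfrak{z}\subseteq\h$ and $\mathfrak{u}\subseteq\q$ is called {\it magical} in \cite{BCGGO}. By the classification in \cite[\S3]{BCGGO}, a magical triple in a complex simple Lie algebra belongs to one of four families:
\begin{itemize}
\item the triple is principal, and $\theta$ corresponds to the split real form,
\item $\h$ is the centralizer of $h$, and $\theta$ corresponds to a Hermitian form of tube type,
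\item $\theta$ corresponds to $\mathfrak{so}(a,b)$ with $a,b\ge3$,
\item $\theta$ corresponds to the quaternionic form of $F_4$, $E_6$, $E_7$ or $E_8$.
\end{itemize}
In the second family, which includes the principal triple of $\mathfrak{sl}_2$, the element $h$ is central in $\h$. All of the other cases appear in our list.

Finally, the Satake diagram of each pair in the list has two simple roots $\alpha,\alpha'$ that are negated by $\theta$ and satisfy $\langle\alpha,\alpha'^\vee\rangle=-1$. The element $\alpha'^\vee(-1)$ lies in $(\bG^\theta)^\circ$, and $\alpha$ takes the value $-1$ on it. So the rank one quotient attached to $\alpha$ is ${\rm PGL}_2$ modulo the normalizer of a torus. That is, $\alpha$ has type $N$ in the sense of \cite{SV}.
\end{proof}

\subsection{The leading coefficient}\label{sec:leading}

We now assume (C). If $k=0$ then $\cZ=\{0\}$, and $D^0$ is a multiple of evaluation at $0$. In this case, Theorem \ref{maintheorem}(2) follows from (\ref{polypart}) and (\ref{keyvalue}), with $Y=\B^\theta$ and
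$$\kappa=\eta(0)=\sum_{\tau\in H\backslash\B^\theta}\frac{(-1)^{\dim\tau}}{\vol(H_\tau/A)} .$$
This is the ratio of Serre's Euler--Poincar\'e measure on $H/A$ \cite{Se} to the chosen measure.

Suppose that $k>0$. Replacing $H$ by an open subgroup of finite index does not change $\Phi$, and it multiplies $(\ell,\ell')$ by the index. We use this freedom to choose $H$ and $Y$ conveniently, and then choose $m$ accordingly.

Let $\lambda_i$ be the cocharacter with differential $h_i$, and put $a_i=\lambda_i(p)$. Then $a_i$ acts on $\q_i^\pm$ by $p^{\pm2}$. The centralizer $\mathbf{M}$ of $\lambda_1,\dots,\lambda_k$ is a $\theta$-stable Levi subgroup that contains $(\bG^\theta)^\circ$. Let $\B_M$ be the union of the apartments in $\B$ of the maximal split tori of $\mathbf{M}$. It is a convex subcomplex, stable under $M$ and $\theta$. The real span of the $\lambda_i$ acts on $\B_M$ by translations that commute with $M$ and $\theta$. We identify this span with $\R^k$ in such a way that $a_i$ acts by the $i$-th basis vector.

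The set $\B_M$ is the product of the reduced building of $M$ with a vector space containing $\R^k$. A rational projection of that vector space onto $\R^k$ gives a map $\nu:\B_M\to\R^k$ that is affine on apartments and satisfies
$$\nu(y+t)=\nu(y)+t,\qquad\nu(gy)=\nu(y)+\nu_M(g)\qquad(t\in\R^k,\ g\in M).$$
Here $\nu_M$ is a homomorphism whose image contains $\Z^k$ with finite index. Let $H^1$ be the kernel of $\nu_M$ in $A\cdot(\bG^\theta)^\circ(F)$. We take
$$H=H^1\times\langle a_1,\dots,a_k\rangle,\qquad Y=\B_M\cap\B^\theta .$$
Then $Y=Y^1\times\R^k$, where $Y^1=Y\cap\nu^{-1}(0)$, and the action of $H$ is the product action.

Let $S_i$ be the operator on $C_c^\infty(\cZ)$ given by composition with the map that multiplies $\q_i^+$ by $p^{-2}$ and fixes the other summands. Define $S_i'$ in the same way using $\q_i^-$. These operators commute with each other and with $H$. Put
$$N=\prod_{i=1}^k(1-S_i).$$

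\begin{lemma}\label{nilpotent}
On $C_c^\infty(\cZ)_H$, we have
$$\Delta^s=\prod_{i=1}^k\bigl(1+ms(1-S_i)\bigr),$$
and $N$ annihilates the class of every function that vanishes at $0$.
\end{lemma}

\begin{proof}
Each $Z_i$ lies in $\q_i^+$ or in $\q_i^-$, so $(1-S_i)(1-S_i')=0$. Composition with $\Ad(a_i)$ is the operator $S_i^{-1}S_i'$. So on the coinvariants we have $S_i=S_i'$, and consequently $(1-S_i)^2=0$. Also $\Delta=\prod_i(S_iS_i')^{-m/2}=\prod_iS_i^{-m}$. This gives the formula for $\Delta^s$.

A function that vanishes at $0$ is a sum of functions, each supported where $Z_i\in\q_i^+-\{0\}$ or where $Z_i\in\q_i^--\{0\}$, for some $i$. Such a function is fixed by $S_i'$ or by $S_i$, respectively.
\end{proof}

\begin{lemma}\label{etadivisible}
There is a real-valued function $\eta^1\in C_c^\infty(\cZ)$ such that $\eta|\cZ$ and $N\eta^1$ have the same class in $C_c^\infty(\cZ)_H$.
\end{lemma}

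\begin{proof}
Call a subset of $Y$ polyhedral if it is a finite union of relatively open convex polytopes, each contained in a simplex. We integrate with respect to the Euler characteristic $\eu$, the finitely additive function on polyhedral sets whose value on an open polytope of dimension $j$ is $(-1)^j$. Fubini's theorem holds for this integral \cite[Chapter 4]{vdD}.

If $\cF\subseteq Y$ is polyhedral and contains exactly one point of each $H$-orbit, put
$$\eta_\cF(Z)=\int_\cF\frac{\one_{\Lambda_y}(Z)}{\vol(H_y/A)}\,d\eu(y).$$
The class of $\eta_\cF$ in the coinvariants is independent of $\cF$. Indeed, any such set can be cut into finitely many polyhedral pieces that are reassembled by elements of $H$ into any other. If $\cF$ is a union of simplices, we obtain $\eta$.

Now let $\cF^1$ be the union of a set of representatives for the $H^1$-orbits of the nonempty cells $\tau\cap Y^1$, and take $\cF=\cF^1\times[0,1)^k$. For $y\in\cF^1$ and $t\in\R^k$, the stabilizer of $y+t$ in $H$ is $H_y$. Let $Z=\sum Z_i\in\cZ$. By (L2), $Z$ lies in $\Lambda_{y+t}$ exactly when every $Z_i$ does, and the condition on $Z_i$ involves only the coordinate $t_i$. Let $J_i$ be the set of $t_i\in[0,1)$ that satisfy this condition. It is closed in $[0,1)$, by (L1).

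By (L2), the lattices $\Lambda_{y+t}\cap\q_i^\pm$ are monotone in $t_i$, and increasing $t_i$ by $1$ multiplies them by $p^{\pm2}$. If $Z_i\in\q_i^-$ then $J_i$ is empty or has the form $[b,1)$, so $\eu(J_i)=0$. If $Z_i\in\q_i^+$ then $J_i$ is empty, is $[0,1)$, or has the form $[0,b]$. The last case occurs exactly when $Z_i\in\Lambda_y$ and $p^{-2}Z_i\notin\Lambda_y$. So for $Z_i\in\q_i^+$ we have
$$\eu(J_i)=\one_{\Lambda_y}(Z_i)-\one_{\Lambda_y}(p^{-2}Z_i).$$
In all cases,
$$\int_{[0,1)^k}\one_{\Lambda_{y+t}}(Z)\,d\eu(t)=\prod_{i=1}^k\eu(J_i)=(N\one_{\Lambda_y})(Z).$$
The lemma follows, with $\eta^1(Z)=\int_{\cF^1}\one_{\Lambda_y}(Z)\vol(H_y/A)^{-1}\,d\eu(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}(2) and (3)]
For (2), we may assume that $k>0$. By Lemma \ref{axes}, $D^0$ is a linear form on $C_c^\infty(\cZ)_H$. By Lemma \ref{nilpotent}, there is a constant $c$ such that $D^0(N\phi)=c\,\phi(0)$ for all $\phi$. The same lemma and (\ref{polypart}) show that $\deg Q_f\le k$ and that
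$$c_f=D^0(N\hat f)=c\int_\g f(X)\,dX.$$
By Lemma \ref{etadivisible} and (\ref{keyvalue}),
$$c\,\eta^1(0)=D^0(\eta)=d(\pi)\,(\ell,\ell').$$
So (2) holds, where $\kappa$ is $\eta^1(0)$ divided by the index of the present group $H$ in the original one.

For (3), we return to the original $H$ and allow any $k$. Suppose that $(\ell,\ell')\ne0$ and $\int f\ne0$. By (2), $Q_f\ne0$ on every residue class. The term of fastest growth in (1) then shows that $\Phi(f_n)\ne0$ for all large $n$.

Let $\Omega$ be the set of $H$-conjugates of those elements of $\fc$ whose centralizer in $\q$ is $\fc$. It is nonempty and stable under $F^\times$. It is open in $\q$, because $\q=[\h,X]\oplus\fc$ for each such element $X$ of $\fc$. Let $f$ be the characteristic function of a nonempty compact open subset $\omega$ of $\h+\Omega$. For $X\in\omega$ and $g=\exp(p^nX)$, we have
$$g\theta(g)^{-1}=\exp(p^nX)\exp(-p^n\theta X)=\exp(p^nX_n).$$
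Here $X_n\in\q$, since $\theta$ inverts the left side, and $X_n$ tends to $X-\theta X\in\Omega$ uniformly on $\omega$. So for large $n$ we have $X_n\in\Omega$, and $\exp(p^nX_n)$ is semisimple with the same centralizer as $X_n$. The support of $f_n$ then consists of regular elements of type $\fc$. These supports shrink to $1$, so we may take $\mu=f_n$ for large $n$.
\end{proof}

\end{document}
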